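\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tp}{tp}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\title[Idempotent measures in stable theories]{Idempotent measures for automorphism dynamics: a short proof in the stable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

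\begin{document}

\begin{abstract}
Gannon, Hoffmann, and Krupi\'nski proved that, in a stable theory, the invariant Keisler measures which are idempotent for their convolution product correspond to the relatively type-definable subgroups of the automorphism group of the monster model. Their proof develops stable group theory and a group chunk theorem for automorphisms. We give a short proof from the basic properties of local types. It rests on the observation that the indicator function of a set of local types becomes lower semicontinuous once the Cantor--Bendixson rank is subtracted from it. The same argument solves the equation $\mu*\nu=\mu$ for arbitrary $\nu$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
The idempotent regular Borel probability measures on a locally compact group are the normalized Haar measures of its compact subgroups \cite{KI,Pym}. Chernikov and Gannon \cite[Theorem 5.8]{CG} proved an analogue for Keisler measures on groups definable in stable theories, with type-definable subgroups in place of compact ones. Gannon, Hoffmann, and Krupi\'nski \cite{GHK} then introduced a convolution product for which no definable group is needed, the acting group being the automorphism group of the monster model. They showed that it encodes convolution on definable groups, and they classified its idempotents in stable theories. The purpose of this note is to give a short proof of that classification.

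\subsection{Classification of idempotent measures}
Let $\FC$ be a monster model of a complete theory $T$, and let $\bar m$ enumerate a small model $M\preceq\FC$. A subgroup of $\aut(\FC)$ is \emph{relatively $\bar m$-type-definable over $M$} if it equals
$$G_{\pi,\FC}:=\{\sigma\in\aut(\FC)\;\colon\;\models\pi(\sigma(\bar m);\bar m)\}$$
for some partial type $\pi(\bar x;\bar y)$ over $\emptyset$. We always take $\pi$ to imply $\bar x\equiv\bar y$. Let $\FM^{\inv}_{\bar m}(\FC,M)$ and $\FM^{\inv}_{\pi(\bar m;\bar y)}(\FC,M)$ be the sets of global $M$-invariant Keisler measures concentrated on $\tp(\bar m/\emptyset)$ and on $\pi(\bar m;\bar y)$, respectively. The product $*$ is recalled in Subsection~\ref{subsec:convolution}.

\begin{theorem}[{\cite[Corollary 8.25]{GHK}}]\label{thm:main}
Assume that $T$ is stable, and let $\mu\in\FM^{\inv}_{\bar m}(\FC,M)$. Then $\stab(\mu)=G_{\pi,\FC}$ for some $\pi$, and for any such $\pi$ the following are equivalent:
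\begin{enumerate}
\item $\mu*\mu=\mu$;
\item $\mu$ is the unique $G_{\pi,\FC}$-invariant measure in $\FM^{\inv}_{\pi(\bar m;\bar y)}(\FC,M)$.
\end{enumerate}
Moreover, $\mu\mapsto\stab(\mu)$ is a bijection from the set of idempotents in $\FM^{\inv}_{\bar m}(\FC,M)$ onto the set of relatively $\bar m$-type-definable over $M$ subgroups of $\aut(\FC)$.
\end{theorem}

This is the stable case of Conjecture (A) of \cite{GHK}. The difficulty is to show that an idempotent concentrates on its stabilizer. The proof in \cite[Sections 7 and 8]{GHK} builds a theory of generic types for subgroups of $\aut(\FC)$, proves a version of Newelski's group chunk theorem \cite{New} for them, and combines it with a study of the ideals of the support of $\mu$ as a semigroup. Hoffmann and Rzepecki \cite[Theorem 3.14]{HR} later proved a conditional version of the conjecture, with hypotheses extracted from the proofs of the known cases.

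More is known for definable groups. A second proof for stable groups, using the Keisler randomization and the structure of the support, is given in \cite[Section 3]{CGK}. Chernikov \cite{Che} has recently treated generically stable measures on all NIP groups; see also \cite{Hof2}. The NIP result does not extend to automorphism groups, since Hoffmann \cite[Theorem A.1]{Hof} refuted Conjecture (A) in dense linear orders.

\subsection{Idea of the proof}
Consider first probability measures on a discrete group with $\mu*\nu=\mu$, so that $\mu$ is an average of its translates. Let $A$ be the finite set of atoms of $\mu$ of mass at least $t$. Every other set of the same size has smaller measure, so $\nu$-almost every translation preserves $A$. Letting $t$ vary, we see that $\nu$ concentrates on the stabilizer of $\mu$.

In a stable theory, a Keisler measure is atomic on each space of $\varphi$-types, and we would like to repeat this classical argument. The obstacle is that $\mu*\nu$ is an average of \emph{limits} of conjugates of $\mu$, and the mass of $A$ can jump up in a limit. We therefore replace $\one_A$ by
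$$g:=\one_A-R,$$
where $R$ is the Cantor--Bendixson rank. The function $g$ is lower semicontinuous, so its integral cannot jump up in a limit. The correction costs nothing, because $R$ has the same integral against all conjugates of $\mu$. This gives Proposition~\ref{prop:concentration}, a statement in the style of the Choquet--Deny theorem \cite{CD}, which replaces both the group chunk theorem and the study of supports. Those results of \cite{GHK} are neither used nor reproved here.

The use of $g$ is the new point, and the other ingredients have known sources. Atomicity goes back to Keisler \cite{Kei}. Invariance of local ranks is the standard tool for idempotent \emph{types}; see \cite{New} and \cite[Section 2]{CGK}. Point masses and Cantor--Bendixson levels are also combined in Deville's renorming of spaces of measures on scattered compacta \cite{Dev}. Proposition~\ref{prop:unique} is a form of the unique ergodicity of weakly almost periodic flows with a dense orbit (cf.\ \cite{EN}). As in \cite{GHK}, we obtain existence from types of maximal rank and uniqueness from the symmetry of the Morley product; the double sum through which we see this symmetry is as in \cite{dEG}.

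\subsection{Structure of text}
Section~\ref{sec:prelim} fixes notation and states the textbook facts about stable formulas which we need. In Section~\ref{sec:stabilizers}, we describe stabilizers in terms of atoms and solve the equation $\mu*\nu=\mu$. In Section~\ref{sec:classification}, we prove existence and uniqueness of invariant measures and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Types and Keisler measures}
Let $\CL$ be the language of $T$. The tuples of variables $\bar x$ and $\bar y$ correspond to $\bar m$ unless stated otherwise, and $\bar z$ is a finite tuple. We identify global Keisler measures in $\bar y$ with regular Borel probability measures on $S_{\bar y}(\FC)$, and we write $\mu(f)$ for $\int f\,d\mu$. For a partial type $\Sigma(\bar y)$, let $[\Sigma]\subseteq S_{\bar y}(\FC)$ be the corresponding closed set. By regularity, $\mu([\Sigma])=1$ if and only if every formula in $\Sigma$ has measure $1$. Put $S_{\bar m}(\FC):=[\tp(\bar m/\emptyset)]$, and let $\FM_{\bar m}(\FC)$ be the set of measures concentrated on it.

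The group $\aut(\FC)$ acts on types, and on measures by pushforward:
$$(\sigma\mu)(\varphi(\bar y;\bar b))=\mu(\varphi(\bar y;\sigma^{-1}(\bar b))).$$
The stabilizer of $\mu$ is denoted by $\stab(\mu)$, and $\mu$ is \emph{$M$-invariant} if $\aut(\FC/M)\leqslant\stab(\mu)$. In this case each $\CL$-formula $\varphi(\bar y;\bar z)$ gives a function
$$F^{\varphi}_{\mu}\colon S_{\bar z}(M)\to[0,1],\qquad \tp(\bar b/M)\mapsto\mu(\varphi(\bar y;\bar b)).$$
If all these functions are continuous, then $\mu$ is \emph{definable over $M$}.

\subsection{Relatively type-definable subgroups}
For a subgroup $H\leqslant\aut(\FC)$ and a short tuple $\bar a$ from $\FC$, let $\CO_H(\bar a)$ be the closure of $\{\tp(\sigma(\bar a)/\FC):\sigma\in H\}$ in the space of global types.

\begin{remark}\label{rem:orbit}
Suppose that $H=G_{\pi,\FC}$ is a subgroup. Since $\mathrm{id}\in H$, we have $\aut(\FC/M)\leqslant H$. Since $H=H^{-1}$ and $\pi\vdash\bar x\equiv\bar y$, the orbit $H\bar m$ is the set of realizations in $\FC$ of $\pi(\bar y;\bar m)$, and also of $\pi(\bar m;\bar y)$. Hence, by saturation,
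$$\CO_H(\bar m)=[\pi(\bar y;\bar m)]=[\pi(\bar m;\bar y)].$$
In particular, the types $\tp(\sigma(\bar m)/\FC)$ with $\sigma\in\aut(\FC)$ are dense in $S_{\bar m}(\FC)$.
\end{remark}

\subsection{Convolution product}\label{subsec:convolution}
For $\bar b\in\FC^{\bar z}$, define a continuous map $h_{\bar b}\colon S_{\bar m}(\FC)\to S_{\bar z}(M)$ by
$$h_{\bar b}(q):=\{\psi(\bar m;\bar z)\;\colon\;\psi(\bar y;\bar z)\in\CL,\ \psi(\bar y;\bar b)\in q\}.$$
Thus $h_{\bar b}(\tp(\sigma(\bar m)/\FC))=\tp(\sigma^{-1}(\bar b)/M)$ whenever $\sigma$ is an automorphism of $\FC$ or of a larger monster model. For $\mu$ definable over $M$ and $\nu\in\FM_{\bar m}(\FC)$, the convolution product of \cite[Section 4.2]{GHK} is the measure given by
$$(\mu*\nu)(\varphi(\bar y;\bar b)):=\int_{S_{\bar m}(\FC)}F^{\varphi}_{\mu}\circ h_{\bar b}\;d\nu.$$
We only need the following restatement of this definition.

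\begin{lemma}\label{lem:hat}
Let $\mu$ be definable over $M$, and let $f\colon S_{\bar y}(\FC)\to\mathbb R$ be locally constant. There is a continuous function $\hat f\colon S_{\bar m}(\FC)\to\mathbb R$ such that
$$\hat f(\tp(\sigma(\bar m)/\FC))=(\sigma\mu)(f)\qquad\text{and}\qquad(\mu*\nu)(f)=\nu(\hat f)$$
for all $\sigma\in\aut(\FC)$ and $\nu\in\FM_{\bar m}(\FC)$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $f=\one_{[\varphi(\bar y;\bar b)]}$. Take $\hat f:=F^{\varphi}_{\mu}\circ h_{\bar b}$. Its value at $\tp(\sigma(\bar m)/\FC)$ is $\mu(\varphi(\bar y;\sigma^{-1}(\bar b)))=(\sigma\mu)(f)$.
\end{proof}

\subsection{Local types}
From now on, \textbf{$T$ is stable}. For a finite set $\Delta$ of $\CL$-formulas $\varphi(\bar y;\bar z)$, let $S_\Delta(\FC)$ be the Stone space of the Boolean algebra generated by the instances $\varphi(\bar y;\bar b)$ with $\varphi\in\Delta$ and $\bar b$ from $\FC$. Let $\mu_\Delta$ be the image of a measure $\mu$ under the restriction map $S_{\bar y}(\FC)\to S_\Delta(\FC)$. Through this map, we regard functions on $S_\Delta(\FC)$ as functions on $S_{\bar y}(\FC)$. When $\Delta=\{\varphi\}$, we write $S_\varphi(\FC)$ and $\mu_\varphi$. By $\varphi^{\opp}(\bar z;\bar y)$ we mean $\varphi$ with $\bar z$ as the object variables.

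For the next fact, see \cite[Chapter 1, Sections 1--3]{Pil} and \cite[Theorem II.2.2]{She}. It holds for any tuples of variables.

\begin{fact}\label{fact:stable}
\begin{enumerate}
\item The space $S_\Delta(\FC)$ has finite Cantor--Bendixson rank.
\item For $p\in S_\varphi(\FC)$, the set $\{\bar b:\varphi(\bar y;\bar b)\in p\}$ is defined by a Boolean combination $d_p(\bar z)$ of instances of $\varphi^{\opp}$.
\item For $p\in S_\varphi(\FC)$ and $q\in S_{\varphi^{\opp}}(\FC)$, we have $d_p(\bar z)\in q$ if and only if $d_q(\bar y)\in p$.
\item A definable set with finitely many conjugates under $\aut(\FC/M)$ is definable over $M$.
\end{enumerate}
\end{fact}

Let $R(p)$ be the Cantor--Bendixson rank of a point $p\in S_\Delta(\FC)$. By (1), $R$ is a bounded function with values in $\mathbb N$. It is $\aut(\FC)$-invariant, and by the definition of the rank,
\begin{equation}\label{eq:rank}\tag{$\dagger$}
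\text{each $p$ has a neighborhood in which all $p'\neq p$ satisfy $R(p')\leqslant R(p)-1$.}
\end{equation}
In particular, the sets $\{R\geqslant k\}$ are closed and the sets $\{R=k\}$ are discrete.

\begin{remark}\label{rem:atomic}
Every $\mu_\Delta$ is atomic, i.e.\ $\mu_\Delta=\sum_p\mu_\Delta(\{p\})\,\delta_p$. Indeed, the finitely many Borel sets $\{R=k\}$ cover $S_\Delta(\FC)$, their compact subsets are finite, and $\mu_\Delta$ is regular.
\end{remark}

\section{Stabilizers of measures}\label{sec:stabilizers}

Throughout this section, $\mu$ is a global $M$-invariant measure in the variables $\bar y$. A \emph{level set} of $\mu$ is a set of the form
$$A=\{p\in S_\varphi(\FC)\;\colon\;\mu_\varphi(\{p\})\geqslant t\},$$
where $\varphi(\bar y;\bar z)$ is an $\CL$-formula and $t>0$. Level sets are finite.

\subsection{Relative type-definability}

\begin{lemma}\label{lem:stabilizer}
\begin{enumerate}
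\item The measure $\mu$ is definable over $M$.
\item For each level set $A$, there is an $\CL$-formula $\theta_A(\bar x;\bar y)$ such that, for all $\sigma\in\aut(\FC)$, we have $\sigma A=A$ if and only if $\models\theta_A(\sigma(\bar m);\bar m)$.
\item $\stab(\mu)=G_{\pi,\FC}$, where $\pi$ consists of $\bar x\equiv\bar y$ and all the formulas $\theta_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each atom $p$ of $\mu_\varphi$ lies in a level set, which is finite and $\aut(\FC/M)$-invariant. By Fact~\ref{fact:stable}(2) and (4), $d_p(\bar z)$ is equivalent to $\chi_p(\bar m;\bar z)$ for some $\CL$-formula $\chi_p$.

(1) By Remark~\ref{rem:atomic}, $F^\varphi_\mu=\sum_p\mu_\varphi(\{p\})\,\one_{[\chi_p(\bar m;\bar z)]}$, where $p$ ranges over the atoms. This is a uniformly convergent sum of continuous functions.

(2) The type $\sigma p$ is defined by $\chi_p(\sigma(\bar m);\bar z)$. So the formula
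$$\theta_A(\bar x;\bar y):=\bigwedge_{p\in A}\bigvee_{p'\in A}\forall\bar z\,\big(\chi_p(\bar x;\bar z)\leftrightarrow\chi_{p'}(\bar y;\bar z)\big)$$
holds of $(\sigma(\bar m);\bar m)$ exactly when $\sigma A\subseteq A$, that is, when $\sigma A=A$.

(3) An automorphism fixes $\mu$ if and only if it fixes every $\mu_\varphi$. By Remark~\ref{rem:atomic}, this means that it preserves the mass of every point of every $S_\varphi(\FC)$, or equivalently, that it preserves every level set.
\end{proof}

\subsection{Concentration on the stabilizer}
The next proposition is the main step. The measure $\nu$ in it need not be $M$-invariant.

\begin{proposition}\label{prop:concentration}
Let $H:=\stab(\mu)$ and $\nu\in\FM_{\bar m}(\FC)$. Then $\mu*\nu=\mu$ if and only if $\nu$ concentrates on $\CO_H(\bar m)$.
\end{proposition}

\begin{proof}
($\Leftarrow$) Let $f$ be locally constant. The function $\hat f$ of Lemma~\ref{lem:hat} takes the value $\mu(f)$ at $\tp(\sigma(\bar m)/\FC)$ for every $\sigma\in H$, and hence on all of $\CO_H(\bar m)$. So $(\mu*\nu)(f)=\nu(\hat f)=\mu(f)$.

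($\Rightarrow$) Fix a level set $A\subseteq S_\varphi(\FC)$ with threshold $t$, and put
$$D:=[\neg\theta_A(\bar y;\bar m)],\qquad g:=\one_A-R\colon S_\varphi(\FC)\to\mathbb Z.$$
By Lemma~\ref{lem:stabilizer}(3) and Remark~\ref{rem:orbit}, it is enough to prove that $\nu(D)=0$.

\begin{clm}\label{clm:gap}
There is $\eta>0$ such that, for every $\sigma\in\aut(\FC)$,
$$(\sigma\mu)(g)\leqslant\mu(g)-\eta\,\one_D(\tp(\sigma(\bar m)/\FC)).$$
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:gap}]
Only finitely many points have mass at least $t/2$, so there is $\eta>0$ such that all points outside $A$ have mass at most $t-\eta$. Since $R$ is invariant,
$$(\sigma\mu)(g)-\mu(g)=\mu_\varphi(\sigma^{-1}A)-\mu_\varphi(A).$$
If $\tp(\sigma(\bar m)/\FC)\notin D$, then $\sigma A=A$ and the difference is $0$. Otherwise, $\sigma^{-1}A$ arises from $A$ by replacing one or more of its points with equally many points outside $A$, and the difference is at most $-\eta$.
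\end{proof}

\begin{clm}\label{clm:lsc}
For every $\epsilon>0$, there is a locally constant $f\leqslant g$ with $\mu(f)>\mu(g)-\epsilon$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:lsc}]
By \eqref{eq:rank}, all points $p'\neq p$ in some neighborhood of $p$ satisfy
$$g(p')\geqslant-R(p')\geqslant1-R(p)\geqslant g(p).$$
So the sets $U_k:=\{g\geqslant k\}$ are open. If $N\in\mathbb N$ bounds $R$, then $g=-N+\sum_{k=1-N}^{1}\one_{U_k}$. By regularity, there are clopen sets $V_k\subseteq U_k$ with $\mu_\varphi(U_k\setminus V_k)<\epsilon/(N+1)$. Take $f:=-N+\sum_{k=1-N}^{1}\one_{V_k}$.
\end{proof}

Fix $\epsilon>0$, and let $f$ be given by Claim~\ref{clm:lsc}. Since $(\sigma\mu)(f)\leqslant(\sigma\mu)(g)$, Claim~\ref{clm:gap} shows that
$$\hat f\leqslant\mu(g)-\eta\,\one_D$$
at each type $\tp(\sigma(\bar m)/\FC)$ with $\sigma\in\aut(\FC)$. These types are dense and both sides are continuous, so the inequality holds on all of $S_{\bar m}(\FC)$. Integrating against $\nu$, we obtain
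$$\mu(g)-\epsilon<\mu(f)=(\mu*\nu)(f)=\nu(\hat f)\leqslant\mu(g)-\eta\,\nu(D).$$
Thus $\nu(D)<\epsilon/\eta$. As $\eta$ does not depend on $\epsilon$, we conclude that $\nu(D)=0$.
\end{proof}

\section{Classification of idempotent measures}\label{sec:classification}

\subsection{Existence and uniqueness of invariant measures}
In this subsection, $\bar a$ is any short tuple from $\FC$, and $\bar y$ corresponds to $\bar a$.

\begin{proposition}\label{prop:unique}
For every subgroup $H\leqslant\aut(\FC)$, exactly one $H$-invariant global measure concentrates on $\CO_H(\bar a)$.
\end{proposition}

\begin{proof}
\emph{Existence.} For finite $\Delta$, let $K_\Delta$ be the set of measures $\nu$ concentrated on $\CO_H(\bar a)$ such that $\nu_\Delta$ is $H$-invariant. It is closed in the compact space of global Keisler measures, and $K_{\Delta\cup\Delta'}\subseteq K_\Delta\cap K_{\Delta'}$. So it suffices to show that $K_\Delta\neq\emptyset$.

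The image of $\CO_H(\bar a)$ in $S_\Delta(\FC)$ is nonempty, closed, and $H$-invariant. Its points of maximal rank form a nonempty $H$-invariant set, which is closed and discrete, hence finite. Lift each of these points to $\CO_H(\bar a)$. The average of the Dirac measures at the lifts belongs to $K_\Delta$.

\emph{Uniqueness.} Fix a formula $\varphi(\bar y;\bar b)$. By the first part, we can fix an $H$-invariant measure $\lambda$ in the variables $\bar z$ which concentrates on $\CO_H(\bar b)$. It is enough to show that every $H$-invariant $\nu$ concentrated on $\CO_H(\bar a)$ satisfies
$$\nu(\varphi(\bar y;\bar b))=\lambda(\varphi(\bar a;\bar z)).$$

For $p\in S_\varphi(\FC)$ and $q\in S_{\varphi^{\opp}}(\FC)$, let $\langle p,q\rangle$ be $1$ if $d_p\in q$ and $0$ otherwise. The function
$$F(q):=\sum_p\nu_\varphi(\{p\})\,\langle p,q\rangle$$
is continuous on $S_{\varphi^{\opp}}(\FC)$, since the sum converges uniformly. If $q$ is realized by $\sigma(\bar b)$ with $\sigma\in H$, then $F(q)=\nu(\varphi(\bar y;\sigma(\bar b)))=\nu(\varphi(\bar y;\bar b))$ by Remark~\ref{rem:atomic} and $H$-invariance. By continuity, $F$ takes this value on the whole image of $\CO_H(\bar b)$. Integrating against the atomic measure $\lambda_{\varphi^{\opp}}$ gives
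$$\nu(\varphi(\bar y;\bar b))=\sum_{p,q}\nu_\varphi(\{p\})\,\lambda_{\varphi^{\opp}}(\{q\})\,\langle p,q\rangle.$$
By Fact~\ref{fact:stable}(3), $\langle p,q\rangle=1$ if and only if $d_q\in p$. So the same computation, with the roles of $(\nu,\bar a)$ and $(\lambda,\bar b)$ exchanged, shows that this sum also equals $\lambda(\varphi(\bar a;\bar z))$.
\end{proof}

\subsection{Proof of the main theorem}
For $H\leqslant\aut(\FC)$, let $\mu_H$ be the unique $H$-invariant measure concentrated on $\CO_H(\bar m)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu\in\FM^{\inv}_{\bar m}(\FC,M)$ and $H:=\stab(\mu)$. By Lemma~\ref{lem:stabilizer}, $H=G_{\pi,\FC}$ for some $\pi$, and for any such $\pi$ we have $\CO_H(\bar m)=[\pi(\bar m;\bar y)]$ by Remark~\ref{rem:orbit}. By Proposition~\ref{prop:concentration} with $\nu=\mu$, condition (1) holds if and only if $\mu$ concentrates on this set. As $\mu$ is $H$-invariant, Proposition~\ref{prop:unique} shows that this is equivalent to (2). In particular, an idempotent $\mu$ equals $\mu_{\stab(\mu)}$, so the map $\mu\mapsto\stab(\mu)$ is injective on idempotents.

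For surjectivity, let $H=G_{\pi,\FC}$ be any relatively $\bar m$-type-definable over $M$ subgroup. Since $\aut(\FC/M)\leqslant H$, we have $\mu_H\in\FM^{\inv}_{\bar m}(\FC,M)$. Clearly $H\leqslant\stab(\mu_H)$. Conversely, let $\sigma\in\stab(\mu_H)$. Then $[\pi(\bar m;\bar y)]$ and $[\pi(\sigma(\bar m);\bar y)]$ both have measure $1$, so they intersect. By saturation, the two partial types have a common realization in $\FC$, which means that $\tau_1(\bar m)=\sigma\tau_2(\bar m)$ for some $\tau_1,\tau_2\in H$. Hence $\tau_1^{-1}\sigma\tau_2\in\aut(\FC/M)\leqslant H$, and so $\sigma\in H$. Therefore $\stab(\mu_H)=H$, and $\mu_H$ is idempotent by Proposition~\ref{prop:concentration}.
\end{proof}

\end{document}
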